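\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\REV}{\mathsf{Rev}}
\newcommand{\SREV}{\mathsf{SRev}}
\newcommand{\BREV}{\mathsf{BRev}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof for Selling Items with a Common Base Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An additive buyer values each of $n$ items at the sum of a term specific to that item and a base value shared by all items, and these $n+1$ terms are independent. Bateni, Dehghani, Hajiaghayi, and Seddighin proved that either separate prices or one price for the whole bundle then earns $1/12$ of the optimal revenue. We prove this in about a page, with $1/6$ in place of $1/12$. The proof splits the buyer's total value into its largest independent term and the rest. Myerson's one-item theorem bounds what a mechanism can charge in excess of the rest. A classical first-crossing argument shows that the expectation of the rest is at most four times the bundle revenue. No approximation theorem for independent items is invoked, and there is no core decomposition, duality, variance estimate, tensorization, or truncation. The same argument handles linear correlations.
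\end{abstract}

\section{Introduction}
Consider a seller with $n$ items and one buyer, whose value for a set of items is the sum of her values for its members. The seller knows only the distribution of these values and wants to maximize the expected payment. With one item, a posted price is optimal \cite{Mye}. With two or more, the optimum may need lotteries \cite{HR}, and one asks how much is lost by a simple rule.

Babaioff, Immorlica, Lucier, and Weinberg \cite{BILW} showed that for independent values the loss is only a constant factor if the seller takes the better of two rules: price every item separately, or price the whole bundle. Under arbitrary correlation this fails already for two items \cite{HN2}. They therefore asked about limited correlation, and in particular about the \emph{common base-value} model of Chawla, Malec, and Sivan \cite{CMS}. In that model item $j$ is worth $f_j+b$, where $f_1,\dots,f_n,b$ are independent.

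Bateni, Dehghani, Hajiaghayi, and Seddighin \cite{BDHS} answered the question by proving that the better of the two rules is a $12$-approximation. This note gives a short, self-contained proof of their theorem, and obtains their result on linear correlations from the same two lemmas.

\section{Related Work}\label{sec:related}
Hart and Nisan \cite{HN} began the comparison of the separate revenue $\SREV$ and the bundle revenue $\BREV$ with the optimal revenue $\REV$. Li and Yao \cite{LY} introduced the decomposition of values into a core and a tail, which led to the factor $6$ for independent items in \cite{BILW} and to the factor $5.2$ of Ma and Simchi-Levi \cite{MS}. The proof in \cite{BDHS} extends this method to items that come in identical copies. It bounds the tail by an induction on the number of distinct items, bounds the core by a variance estimate and Chebyshev's inequality, and then reduces the base-value model to that case.

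Cai, Devanur, and Weinberg \cite{CDW} reproved the factor $6$ for independent items by duality. Their decomposition implies that $\REV$ is at most $\SREV$ plus the expected value of all items other than the buyer's favorite. They bound this last quantity by a core--tail split and a variance estimate. Cai et al.\ \cite{Cai26} start from the same inequality and reach $3.52$ with capped second moments. Giannakopoulos and Hahn \cite{GH} refine the inequality by Lagrangian duality and reach $2.5$.

The simplest earlier argument we know, and the closest to ours, is Huang's proof that $\REV\le\SREV+2\,\BREV$ for independent items \cite{Hua}. It also avoids duality and the core decomposition. Huang studies the total value minus the buyer's utility, and measures its fluctuation by the mean absolute difference of two independent copies. A tensorization lemma splits this fluctuation over the coordinates. Each part is charged to unallocated value and one-item revenue, and the menu is truncated to keep the expectations finite. With entropy as the measure, the coefficient $2$ improves to $\pi^2/6$.

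\section{Results and Techniques}
The following theorem implies the main theorem of \cite{BDHS}, which has the constant $1/12$.

\begin{theorem}\label{thm:main}
For one additive buyer and every common base-value distribution $D$,
\[
\REV(D)\le \SREV(D)+5\,\BREV(D).
\]
In particular, $\max\{\SREV(D),\BREV(D)\}\ge\frac16\REV(D)$.
\end{theorem}

The value of the whole bundle is $nb+f_1+\dots+f_n$, a sum of independent terms. Remove the largest term and call what is left the \emph{remainder}. The proof consists of two observations.
\begin{itemize}
\item If the remainder exceeds $2t$, then the running sum passes $t$ and afterwards gains more than $t$ from fresh terms. This has probability at most $(\BREV/t)^2$, which is integrable at infinity (Section~\ref{sec:cross}).
\item When all terms but one are fixed, the buyer has a single parameter. What she pays beyond the sum of the fixed terms is therefore bounded, in expectation, by a one-item revenue (Section~\ref{sec:ray}).
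\end{itemize}

Both tools are known. The first is the stopping argument behind Hoffmann-J{\o}rgensen's inequality \cite{HJ}; see Klass and Nowicki \cite{KN} for versions involving the largest summands. The second is the marginal mechanism argument of Hart and Nisan \cite{HN}, run in an arbitrary direction. For independent items it yields the inequality of \cite{CDW,Cai26} described above. Treating the base value as an extra coordinate goes back to \cite{CMS,BDHS}.

The step that we have not found in earlier work is the use of the stopping argument to bound the whole remainder by $\BREV$ alone. It replaces the entire analysis of the core and the tail. With Huang's proof we share the appeal to Myerson's theorem and the final integral of a squared tail probability. Between these two, our proof has only a pointwise inequality and a partition of one event. It needs no measure of fluctuation and no tensorization. It never subtracts expectations, so unbounded values need no truncation. The gain is in simplicity: the recent results for independent items lead to a better constant, as noted at the end of Section~\ref{sec:base}.

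The same proof gives a more general statement, whose second part is the other theorem of \cite{BDHS}. Write $H_k=1+\frac12+\dots+\frac1k$.

\begin{theorem}\label{thm:linear}
Let $D$ be a linear distribution in which every item depends on at most $k$ features. Then $\REV(D)\le k\,\SREV(D)+4\,\BREV(D)$. If the features are identically distributed, then also $\REV(D)\le 5H_k\,\SREV(D)+4\,\BREV(D)$.
\end{theorem}

\section{Preliminaries}
For $a\in\R_+^n$ let $|a|=\sum_j a_j$, and for real $s$ let $s^+=\max\{s,0\}$. The buyer's values form a random vector $v\in\R_+^n$ with distribution $D$. As in \cite{HN}, a \emph{mechanism} is a pair of measurable maps $x:\R_+^n\to[0,1]^n$ and $p:\R_+^n\to\R$, the allocation probabilities and the payment, such that for all $a,a'\in\R_+^n$
\[
a\cdot x(a)-p(a)\ge a\cdot x(a')-p(a')
\qquad\text{and}\qquad
a\cdot x(a)-p(a)\ge0 .
\]
These conditions are \emph{truthfulness} and \emph{individual rationality}. For a nonnegative random variable $Z$, the best revenue of a posted price is
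\[
r(Z)=\sup_{t\ge0}\,t\Pr[Z\ge t].
\]
Clearly $r(cZ)=c\,r(Z)$ for $c>0$, and $r(Z)\le r(Z')$ whenever $Z\le Z'$. We compare three quantities.
\begin{itemize}
\item $\REV(D)$ is the supremum of $\E[p(v)]$ over all mechanisms.
\item $\SREV(D)=\sum_j r(v_j)$ is the revenue of separate prices.
\item $\BREV(D)=r(|v|)$ is the revenue of a price for the whole bundle.
\end{itemize}

\begin{definition}
$D$ is a \emph{common base-value} distribution if $v_j=f_j+b$ for all $j$, where $f_1,\dots,f_n,b$ are independent nonnegative random variables.
\end{definition}

\begin{definition}
$D$ is \emph{linear} if $v_j=\sum_{i=1}^{\ell}w_iM_{ij}$ for all $j$, where the \emph{features} $w_1,\dots,w_\ell$ are independent nonnegative random variables and $M$ is a fixed nonnegative real matrix. Item $j$ \emph{depends on} feature $i$ if $M_{ij}>0$.
\end{definition}

Atoms and infinite means are allowed throughout. The only outside result used in the proofs is that a posted price is optimal for one item.

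\begin{theorem}[Myerson \cite{Mye}; see also \cite{HN}]\label{thm:myerson}
Every one-item mechanism $(y,q)$ and nonnegative random variable $Z$ satisfy $\E[q(Z)]\le r(Z)$.\footnote{Here is the standard proof for arbitrary $Z$. By truthfulness, $y$ is nondecreasing and the utility $u(s)=sy(s)-q(s)$ satisfies $u(z)=u(0)+\int_0^z y(s)\,ds$. Let $t_\theta=\inf\{s:y(s)>\theta\}$. Since $u(0)\ge0$, we get $q(z)\le\int_0^z(y(z)-y(s))\,ds=\int_0^{y(z)}t_\theta\,d\theta$. Hence $\E[q(Z)]\le\int_0^{\sup y}t_\theta\Pr[Z\ge t_\theta]\,d\theta\le r(Z)$.}
\end{theorem}

\section{The First-Crossing Technique}\label{sec:cross}
A sum $S$ of independent terms can have infinite mean even though $r(S)$ is finite. The next lemma shows that only the largest term is responsible.

\begin{lemma}\label{lem:cross}
Let $z_0,\dots,z_m$ be independent nonnegative random variables with sum $S$ and maximum $z_{\max}$. Then $\E[S-z_{\max}]\le4\,r(S)$.
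\end{lemma}
\begin{proof}
Fix $t>0$, and let $A_i$ be the event that the running sum first exceeds $t$ at index $i$:
\[
A_i=\Big\{\sum_{h<i}z_h\le t<\sum_{h\le i}z_h\Big\}.
\]
These events partition $\{S>t\}$. Suppose $S-z_{\max}>2t$. Then some $A_i$ occurs, and for that $i$
\[
\sum_{h>i}z_h=(S-z_i)-\sum_{h<i}z_h>2t-t=t .
\]
The sum on the left is independent of $A_i$ and is at most $S$. Therefore
\[
\Pr[S-z_{\max}>2t]\le\sum_i\Pr[A_i]\,\Pr\Big[\sum_{h>i}z_h>t\Big]\le\Pr[S>t]^2 .
\]
By definition $\Pr[S>t]\le r(S)/t$, so
\[
\E[S-z_{\max}]=2\int_0^\infty\Pr[S-z_{\max}>2t]\,dt
\le2\int_0^\infty\min\Big\{1,\frac{r(S)^2}{t^2}\Big\}\,dt=4\,r(S).\qedhere
\]
\end{proof}

\section{Distributions on a Ray}\label{sec:ray}
We next bound the payments of a buyer whose value vector varies in one direction only.

\begin{lemma}\label{lem:ray}
Let $(x,p)$ be a mechanism, let $a,d\in\R_+^n$ be fixed with $|d|=1$, and let $Z$ be a nonnegative random variable. Then
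\[
\E\big[(p(a+Zd)-|a|)^+\big]\le r(Z).
\]
\end{lemma}
\begin{proof}
For $s\ge0$ put
\[
y(s)=d\cdot x(a+sd)\in[0,1],\qquad q(s)=p(a+sd)-a\cdot x(a+sd).
\]
Truthfulness, for the type $a+sd$ and the report $a+s'd$, reads
\[
s\,y(s)-q(s)\ge s\,y(s')-q(s').
\]
So $(y,\,q-q(0))$ is truthful for one item. The case $s'=0$ shows that it is individually rational, and the case $s=0$ shows that its payments are nonnegative. Individual rationality of $(x,p)$ at $a$ gives $q(0)\le0$, so $q(s)-q(0)\ge q(s)\ge p(a+sd)-|a|$. Thus
\[
(p(a+sd)-|a|)^+\le q(s)-q(0),
\]
and Theorem~\ref{thm:myerson}, applied to $(y,\,q-q(0))$, finishes the proof.
\end{proof}

\section{Common Base-Value Distributions}\label{sec:base}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z_0=nb$ and $d_0=(\frac1n,\dots,\frac1n)$. For $1\le j\le n$, let $z_j=f_j$ and let $d_j$ be the $j$-th unit vector. Then $v=\sum_i z_id_i$, the $z_i$ are independent, and $|d_i|=1$. In particular $S=\sum_i z_i$ equals $|v|$, so $r(S)=\BREV(D)$.

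Fix a mechanism $(x,p)$. For every realization,
\begin{equation}\label{eq:pointwise}
p(v)\le(S-z_{\max})+\sum_i\big(p(v)-(S-z_i)\big)^+,
\end{equation}
as one sees by keeping only a summand with $z_i=z_{\max}$. For each $i$, the vector $a=\sum_{h\ne i}z_hd_h$ is independent of $z_i$ and satisfies $v=a+z_id_i$ and $|a|=S-z_i$. Conditioning on $a$ and applying Lemma~\ref{lem:ray}, we see that the $i$-th summand in \eqref{eq:pointwise} has expectation at most $r(z_i)$. Together with Lemma~\ref{lem:cross}, this gives
\begin{equation}\label{eq:general}
\REV(D)\le4\,\BREV(D)+\sum_i r(z_i).
\end{equation}
Finally, $z_0\le S$ gives $r(z_0)\le\BREV(D)$, and $z_j\le v_j$ gives $\sum_{j\ge1}r(z_j)\le\SREV(D)$.
\end{proof}

\paragraph{Remark.}
A better constant is available if one is willing to quote a theorem on independent items. The allocations $d_i\cdot x(v)$ and the payment $p(v)$ form a mechanism for $n+1$ independent items worth $z_0,\dots,z_n$. Huang's bound $\REV\le\SREV+\frac{\pi^2}{6}\BREV$ for independent items \cite{Hua} therefore replaces the $4$ in \eqref{eq:general} by $\pi^2/6$, and the factor $6$ by $2+\pi^2/6<3.65$. None of our proofs relies on this.

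\section{Linear Correlations}
The derivation of \eqref{eq:general} used only that $v=\sum_i z_id_i$, with independent $z_i\ge0$ and fixed $d_i\in\R_+^n$ such that $|d_i|=1$. Every linear distribution has this form. For identically distributed features we follow the harmonic-sum argument of \cite{BDHS}, with Lemma~\ref{lem:cross} replacing the theorem on i.i.d.\ items quoted there.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Discard the zero rows of $M$. For each remaining row $M_i$ put $z_i=|M_i|\,w_i$ and $d_i=M_i/|M_i|$. Then \eqref{eq:general} becomes
\begin{equation}\label{eq:linear}
\REV(D)\le4\,\BREV(D)+\sum_{j=1}^n\ \sum_{i:\,M_{ij}>0}M_{ij}\,r(w_i).
\end{equation}
The inner sum has at most $k$ terms, and each is at most $r(v_j)$ because $M_{ij}w_i\le v_j$. This proves the first claim.

Now let every feature be distributed as $w$. Fix $j$ and number the features so that the positive entries of column $j$ are $M_{1j}\ge\dots\ge M_{k'j}$, where $k'\le k$. Fix $1\le m\le k'$ and $t>0$, and let $N=\sum_{i\le m}\mathbf 1[w_i\ge t]$. The largest of these indicators is $\mathbf 1[N\ge1]$, so Lemma~\ref{lem:cross} gives
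\[
m\Pr[w\ge t]=\E[N]\le\Pr[N\ge1]+4\,r(N)\le5\,r(N).
\]
Since $v_j\ge M_{mj}\,tN$, we have $M_{mj}\,t\,r(N)\le r(v_j)$, and hence $M_{mj}\,t\Pr[w\ge t]\le5\,r(v_j)/m$. Take the supremum over $t$ and sum over $m$. The inner sum in \eqref{eq:linear} is then at most $5H_k\,r(v_j)$, which proves the second claim.
\end{proof}

\end{document}
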